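# An Efficient Approximation Scheme for Maximum Weight Independent Set in Sparse String Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Maximum Weight Independent Set for connected objects of arbitrary shape in the plane, that is, in string graphs. When the graph is sparse, local search gives a PTAS for unit weights. For general weights, the known approximation schemes take quasi-polynomial time.

We present a $(1-\varepsilon)$-approximation algorithm with running time $2^{O((d/\varepsilon)^4)}n^{O(1)}$ for $d$-degenerate string graphs. It extends to graphs that exclude any fixed induced minor. We use a recursive partitioning with fences, which resembles the one that Gálvez, Khan, Mari, Mömke, Reddy and Wiese used for rectangles. A first version loses an $\varepsilon$-fraction of the weight and has $O(\log n)$ fences per region, which already gives a PTAS. A more elaborate charging scheme reduces this number to $O((\log\log n)^2)$, and hence bounds the treewidth of the remaining graph by the same quantity. As a consequence, we also obtain an EPTAS for Minimum Weight Vertex Cover of pseudo-disks, with no sparsity assumption.

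## 1 Introduction

In Maximum Weight Independent Set (MWIS) we are given a graph with vertex weights, and we look for a set of pairwise non-adjacent vertices of largest total weight. In the geometric version, the vertices are path-connected objects in the plane, and two objects are adjacent if they intersect. The graphs arising in this way are the *string graphs*.

For unweighted axis-parallel rectangles, Mitchell [19] found the first constant-factor approximation, and Gálvez et al. [13] improved the ratio to $2+\varepsilon$. For general shapes, quasi-polynomial time approximation schemes (QPTAS) are known, due to Adamaszek, Har-Peled and Wiese [1] for polygons, and recently to Bonnet and Chang [5] for graphs with strongly edge-sublinear separators.

Weights are an obstacle even in sparse instances. A graph is *$d$-degenerate* if each of its subgraphs has a vertex of degree at most $d$. For example, string graphs without a $K_{t,t}$ subgraph are $O(t\log t)$-degenerate [18]. String graphs of bounded degeneracy have strongly sublinear separators [18], and in all such classes local search is a PTAS for unit weights [16]. This argument fails for general weights, since one heavy object may have to be exchanged for arbitrarily many light ones.

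Dvořák [9] conjectured that in every hereditary class with strongly sublinear separators, one can reach bounded treewidth by deleting an $\varepsilon$-fraction of the weight. An algorithmic proof would give a PTAS for MWIS. The statement holds for bounded maximum degree [9] and for proper minor-closed classes [2, 7], but sparse string graphs satisfy neither condition. For them, repeated use of cheap separators gives polylogarithmic treewidth (cf. [9, 10]), and so again only a QPTAS. To our knowledge, the existence of a PTAS for MWIS in sparse string graphs has been open. In this paper we answer this question affirmatively.

### 1.1 Our Contribution

A graph $H$ is an *induced minor* of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. String graphs exclude the 1-subdivision of $K_5$ as an induced minor (see [17]). Throughout, $H$ is a fixed graph, and hidden constants may depend on it. Weights are positive rationals, $n$ is the number of vertices, $d\ge1$, and $0<\varepsilon<1$. All running times are in expectation; randomness enters only through a known separator algorithm.

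**Theorem 1.** *There is a $(1-\varepsilon)$-approximation algorithm with running time $2^{O((d/\varepsilon)^4)}n^{O(1)}$ for MWIS in $d$-degenerate graphs that exclude $H$ as an induced minor. In particular, this holds for $d$-degenerate string graphs.*

No geometric representation is needed. The algorithm rests on the following structural result.

**Theorem 2.** *Let $G$ be a $d$-degenerate graph that excludes $H$ as an induced minor, with vertex weights $w$ of total $W$. In polynomial time we can compute a set $D$ with $w(D)\le\varepsilon W$ and a tree decomposition of $G-D$ of width $O\big((d\log\log n/\varepsilon)^2\big)$.*

Our scheme resembles that of Gálvez et al. [13]. They partition the plane recursively and keep each region simple by choosing cuts that split its boundary evenly. Fences attached to the boundary protect objects from later cuts. Every lost object is charged to objects near a new fence, and each of those is charged only a few times.

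Their geometric lemmas need axis-parallel edges and unit weights. Our *fences* are themselves objects: in each region we protect the few most important ones. The complexity of a region is the number of fences that touch it. We show that a cut can split a group of fences evenly at a cost with two parts. One part is an $\ell_2$-norm of the unprotected weights, which decays geometrically along the recursion. The other is a small fraction of the weight touching the group.

The second part is the main difficulty, because a fence may touch its region for $\log n$ levels. We therefore arrange the fences in $O(\log\log n)$ blocks ordered by age. We always split a pair of blocks for which either the paying objects move to an older block, or the cost is negligible.

Theorem 2 also applies to some dense instances. *Pseudo-disks* are Jordan regions whose boundaries pairwise cross at most twice.

**Theorem 3.** *Given the arrangement of $n$ weighted pseudo-disks, we can compute a $(1+\varepsilon)$-approximate minimum weight vertex cover of their intersection graph in time $2^{O(1/\varepsilon^8)}n^{O(1)}$.*

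We do not prove Dvořák's conjecture, even for string graphs, since our width still depends mildly on $n$. The dependence is small enough to disappear from the exponent of the running time. We also make no claim about MWIS in dense string graphs.

### 1.2 Other related work

Erlebach, Jansen and Seidel [12] gave PTASs for weighted independent set and vertex cover of disks. For pseudo-disks, Chan and Har-Peled [6] gave a PTAS for unweighted independent set and a constant-factor approximation with weights. Banik, Raman and Ray [3] extended guarantees of this type to families of bounded piercing degree. Unweighted vertex cover of pseudo-disks admits approximation schemes [11, 15]. Grandoni et al. [14] extended the fence technique to convex polygons with a bounded number of edge directions.

Our cuts use the separators of Lee [18] and of Korhonen and Lokshtanov [17]. Separators whose cost is an $\ell_2$-norm go back to Djidjev [8] for planar graphs. The idea of exempting a few exceptional vertices so that the remaining separator is cheap appears in [10].

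## 2 Dynamic program

We first define the structure on which the dynamic program runs.

**Definition 4.** A *$k$-recursive partition* of $G$ is a rooted tree in which every node $t$ has a *region* $X_t\subseteq V(G)$ and a set of *fences* $F_t\subseteq V(G)\setminus X_t$, such that:

- the root has region $V(G)$ and no fences;
- $X_t$ is the disjoint union of a nonempty set $N_t$ of *new fences*, a set $D_t$ of *lost* vertices, and the regions of the children of $t$;
- no edge joins the regions of two different children of $t$;
- for each child $t'$ of $t$, the set $F_{t'}$ consists of the vertices of $F_t\cup N_t$ that have a neighbor in $X_{t'}$;
- $|F_t\cup N_t|\le k$.

The *lost set* of the partition is $D=\bigcup_t D_t$.

A vertex that has become a fence is never lost. The tree has at most $n$ nodes, because the sets $N_t$ are nonempty and disjoint.

**Lemma 5.** *The sets $F_t\cup N_t$ are the bags of a tree decomposition of $G-D$. Given the partition, a maximum weight independent set of $G-D$ can be computed in time $2^kn^{O(1)}$.*

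*Proof.* Each $u\notin D$ lies in exactly one set $N_t$. Any other bag containing $u$ inherits it from its parent, so the bags containing $u$ form a subtree.

Let $uv$ be an edge with $u\in N_t$ and $v\in N_{t'}$. Regions of siblings are non-adjacent, so one of the two nodes is an ancestor of the other, say $t$ of $t'$. Every region on the path from $t$ to $t'$ contains $v$. Thus $u$ is in every bag on this path, including that of $t'$.

The dynamic program has a cell for each node $t$ and each independent set $J\subseteq F_t$, with value
$$\mathrm{DP}(t,J)=\max_{J'}\Big(w(J')+\sum_{t'\text{ child of }t}\mathrm{DP}\big(t',(J\cup J')\cap F_{t'}\big)\Big).$$
The maximum is over all $J'\subseteq N_t$ such that $J\cup J'$ is independent. By induction, $\mathrm{DP}(t,J)$ is the largest weight of an independent subset of $X_t\setminus D$ with no neighbor in $J$. The root cell is the answer. ∎

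In Sections 3 and 4 we prove the following lemma. Together with Lemma 5, it yields Theorem 2.

**Lemma 6.** *For $G$ and $w$ as in Theorem 2, we can compute in polynomial time a $k$-recursive partition with $w(D)\le\varepsilon W$ and $k=O\big((d\log\log n/\varepsilon)^2\big)$.*

*Proof of Theorem 1.* We use the standard multiplicative weights argument. Let $\delta=\varepsilon/3$ and $T=\lceil \log_2 (2n)/\delta\rceil$. Start with auxiliary weights $y\equiv1$. In each of $T$ rounds, apply Lemma 6 to $y$ with parameter $\delta$, and double $y$ on the lost set.

The total $y$-weight grows by a factor of at most $1+\delta$ per round. If a vertex is lost in $q$ rounds, then $2^q\le n(1+\delta)^T$, so
$$q\le\log_2n+2\delta T\le\varepsilon T.$$
Hence, in some round, the lost part of an optimal solution has $w$-weight at most $\varepsilon\,\mathrm{OPT}$. We apply Lemma 5 with the weights $w$ to all $T$ partitions and return the best solution.

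Finally, $k=O\big((d/\varepsilon)^4+(\log\log n)^4\big)$, and therefore $2^k\le 2^{O((d/\varepsilon)^4)}\cdot O(n)$. ∎

The same proof gives an EPTAS for the maximum weight induced subgraph with any hereditary property, provided that the problem can be solved in time $2^{k^{O(1)}}n^{O(1)}$ on tree decompositions of width $k$. An example is Maximum Weight Induced Forest.

## 3 Recursive cutting sequence

In this section we construct a recursive partition with $k=O(d^2\log n/\varepsilon^2)$. This already gives a PTAS, and it provides the tools for the improvement in Section 4.

Since $G$ is $d$-degenerate, we can orient its edges so that all out-degrees are at most $d$. Fix such an orientation. The *load* of a vertex $u$ is
$$\omega(u)=w(u)+\sum_{v\to u}w(v).$$
The total load satisfies
$$\Omega:=\omega(V(G))\le(d+1)W\le2dW.\tag{1}$$
For a vertex set $X$, and a set $U$ disjoint from it, let
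$$\sigma(X)=\Big(\sum_{v\in X}\omega(v)^2\Big)^{1/2},\qquad A(U,X)=\sum_{\substack{uv\in E(G)\\ u\in U,\ v\in X}}w(v).$$

Our cuts come from the next lemma. It is a version of the separator theorem of [17] with vertex costs, and we prove it in Appendix A.

**Lemma 7.** *There is a constant $c_0\ge1$, depending only on $H$, with the following property. Let $G$ exclude $H$ as an induced minor, let $c$ be positive vertex costs, and let $\mu$ be a probability measure on $V(G)$. Put*
$$\mathcal E(c)=\sum_v c(v)^2+\sum_{uv\in E(G)}c(u)c(v).$$
*In polynomial time we can compute a set $S$ with $c(S)\le c_0\sqrt{\mathcal E(c)}$ such that every component of $G-S$ has measure at most $1/4$.*

### 3.1 Definition of recursive partition

We fix an integer $b\ge48c_0^2d$, whose value is chosen later. Each step of the recursion uses the following lemma.

**Lemma 8 (Partitioning Lemma).** *Let $X$ and $U$ be disjoint vertex sets with $X\neq\emptyset$ and $|U|\le2b$. In polynomial time we can compute a set $C\subseteq X$ such that:*

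1. *$w(C)\le3c_0\,\sigma(X)+6c_0^2\,A(U,X)/b$;*
2. *every component $Y$ of $G[X\setminus C]$ satisfies $|Y|\le|X|/2$ and $\sigma(Y)^2\le\sigma(X)^2/2$;*
3. *every such component has at most $b$ neighbors in $U$.*

We start with the root and process each node $t$ as follows.

If $|X_t|\le b$, then we set $N_t=X_t$, and $t$ is a leaf. Otherwise, $N_t$ consists of $b$ vertices of largest load in $X_t$, and we put $X'_t=X_t\setminus N_t$. We choose a set $U_t\subseteq F_t\cup N_t$ with $|U_t|\le2b$ and apply Lemma 8 to $X'_t$ and $U_t$. The resulting set $C$ is $D_t$. Each component of $G[X'_t\setminus D_t]$ becomes the region of a child of $t$. Nodes of this second kind are called *cutting nodes*.

In this section we always choose $U_t=\emptyset$. By property 2, every root-to-leaf path has at most $\log_2n+1$ nodes, however the sets $U_t$ are chosen.

### 3.2 Analysis

We first bound the sum of the terms $\sigma_t:=\sigma(X'_t)$ over all cutting nodes.

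**Lemma 9.** *For any choice of the sets $U_t$, we have $\sum_t\sigma_t\le5\Omega/\sqrt b$.*

*Proof.* Let $\theta_t$ be the smallest load in $N_t$. We distinguish two cases.

If $\sigma_t\le\sqrt b\,\theta_t$, then $\sigma_t\le\omega(N_t)/\sqrt b$, and we charge $\sigma_t$ to the new fences. The sets $N_t$ are disjoint, so these charges sum to at most $\Omega/\sqrt b$.

Otherwise, we charge $\omega(v)^2/\sigma_t$ to each $v\in X'_t$. These charges sum to exactly $\sigma_t$. Fix a vertex $v$. The nodes that charge it in this way lie on one root-to-leaf path. Each of them satisfies $\sigma_t>\sqrt b\,\theta_t\ge\sqrt b\,\omega(v)$. By property 2 of Lemma 8, the values $\sigma_t$ drop by a factor of at least $\sqrt2$ at every step of the path. Thus the total charge of $v$ is at most
$$\frac{\omega(v)^2}{\sqrt b\,\omega(v)}\sum_{j\ge0}2^{-j/2}\le\frac{4\,\omega(v)}{\sqrt b}.$$
Summing over $v$ and adding the first case completes the proof. ∎

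Suppose that all sets $U_t$ are empty. By Lemmas 8 and 9 and by (1), the lost weight is at most $30c_0dW/\sqrt b$. This is at most $\varepsilon W$ for some $b=O(d^2/\varepsilon^2)$. Each node adds at most $b$ fences, so $k\le b(\log_2n+1)$. The argument of Section 2 now gives a PTAS with running time $n^{O(d^2/\varepsilon^2)}$.

#### 3.2.1 Proof of the Partitioning Lemma

Write $\sigma=\sigma(X)$ and $A=A(U,X)$. We assign each edge of $G[X]$ to its head, which gives
$$\sum_{v\in X}w(v)^2+\sum_{uv\in E(G[X])}w(u)w(v)\;\le\;\sum_{u\in X}w(u)\,\omega(u)\;\le\;\sigma^2.\tag{2}$$

The set $C$ is the union of two cuts. For the first one, we apply Lemma 7 to $G[X]$ with the costs $w$ and the measure
$$\mu(v)=\frac1{2|X|}+\frac{\omega(v)^2}{2\sigma^2}.$$
By (2), we obtain a set $S_1$ with $w(S_1)\le c_0\sigma$. Every component of $G[X\setminus S_1]$ has measure at most $1/4$, so it satisfies both inequalities of property 2. If $U=\emptyset$, we take $C=S_1$ and are done.

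The second cut splits $U$. Choose a rational number $\lambda$ with
$$\frac{3.5\,c_0\sigma}{b}+\frac{12c_0^2A}{b^2}\;\le\;\lambda\;\le\;\frac{4c_0\sigma}{b}+\frac{12c_0^2A}{b^2}.$$
In $G[X\cup U]$, let $c(v)=w(v)$ for $v\in X$ and $c(u)=\lambda$ for $u\in U$. The graph $G[U]$ has at most $2b$ vertices and at most $2bd$ edges. Together with (2), this gives
$$\mathcal E(c)\le\sigma^2+\lambda A+4bd\lambda^2.$$
By the lower bound on $\lambda$ and since $b\ge48c_0^2d$, each of the three terms is at most $\lambda^2b^2/(12c_0^2)$.

Now apply Lemma 7 to $G[X\cup U]$ with the uniform measure on $U$. It returns a set $S_2$ with $c(S_2)\le\lambda b/2$. Therefore
$$|S_2\cap U|\le b/2\qquad\text{and}\qquad w(S_2\cap X)\le\lambda b/2\le2c_0\sigma+6c_0^2A/b.$$

We define $C=S_1\cup(S_2\cap X)$. The vertices of $S_2\cap U$ are not lost; they may simply touch several components. Property 1 follows by adding the two bounds, and property 2 is inherited from $S_1$.

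For property 3, let $Y$ be a component of $G[X\setminus C]$. It is contained in a single component $Y'$ of $G[X\cup U]-S_2$. Each neighbor of $Y$ in $U$ lies in $Y'$ or in $S_2$. So there are at most $|U|/4+b/2\le b$ such neighbors. ∎

## 4 Improving the number of fences to $O((\log\log n)^2)$

We now use the sets $U_t$ to keep the number of fences small. Let
$$R=\lceil\log_2(\log_2n+1)\rceil+3.$$
At every node $t$, we keep $F_t$ divided into an ordered list of $R-1$ *blocks* $B_1,\dots,B_{R-1}$, each of size at most $b$. Blocks may be empty, and at the root all of them are.

At a cutting node $t$, we append the new fences as a block $B_R=N_t$. Let $A_i=A(B_i,X'_t)$ for $1\le i\le R$. We select an index $i\in\{1,\dots,R-1\}$ as follows.

- **Case 1.** If some index $i$ satisfies $A_i\le2A_{i+1}$, we select it.
- **Case 2.** Otherwise, we select $i=R-1$.

We set $U_t=B_i\cup B_{i+1}$. The list of a child with region $Y$ is obtained by merging $B_i$ and $B_{i+1}$ into one block, and then removing from all blocks the fences with no neighbor in $Y$. By property 3 of Lemma 8, the merged block has at most $b$ fences. So the child again has $R-1$ blocks of size at most $b$, and the result is an $(Rb)$-recursive partition.

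**The charging scheme.** A *contact* is a pair $(u,v)$ such that $uv\in E(G)$ and, for some cutting node $t$, we have $u\in N_t$ and $v\in X'_t$. Its weight is $w(v)$.

The contact is *alive* at this node $t$, and at each cutting descendant $t'$ with $v\in X'_{t'}$. At any such node, $u$ belongs to one of the $R$ blocks. We call the number of that block the *index* of the contact. With this terminology, $A_i$ is the total weight of the living contacts of index $i$.

**Lemma 10.** *The total weight of all contacts is at most $d\,\Omega$.*

*Proof.* Each edge gives at most one contact. New fences have the largest loads in their region, so every contact $(u,v)$ satisfies $w(v)\le\omega(v)\le\omega(u)$. Hence its weight is at most the load of either endpoint, and in particular of the tail of the edge $uv$. Each vertex is the tail of at most $d$ edges. ∎

**Lemma 11.** *We have $\sum_tA(U_t,X'_t)\le3Rd\,\Omega$, where the sum is over all cutting nodes.*

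*Proof.* The term of node $t$ is $A_i+A_{i+1}$, where $i$ is the selected index. We distribute it over the contacts alive at $t$.

In Case 1, we have $A_i+A_{i+1}\le3A_{i+1}$. We charge each contact of index $i+1$ three times its weight. If this contact is alive at a child of $t$, then its index there is $i$. The nodes at which a contact is alive form a path, its index starts at $R$, and the index never increases. So a contact is charged in Case 1 at most $R-1$ times.

In Case 2, we have $A_{j+1}<A_j/2$ for all $j<R$. Consequently,
$$A_{R-1}+A_R\le\tfrac32\cdot2^{-(R-2)}A_1=6\cdot2^{-R}A_1.$$
We charge each contact of index 1 a fraction $6\cdot2^{-R}$ of its weight. A contact is alive at no more than $\log_2n+1\le2^{R-3}$ nodes. So all its charges from Case 2 together are less than its weight.

In total, each contact is charged at most $3(R-1)+1\le3R$ times its weight. The claim follows from Lemma 10. ∎

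*Proof of Lemma 6.* We sum property 1 of Lemma 8 over all cutting nodes. By Lemmas 9 and 11 and by (1),
$$w(D)\le\frac{15c_0\,\Omega}{\sqrt b}+\frac{18c_0^2Rd\,\Omega}{b}\le\Big(\frac{30c_0d}{\sqrt b}+\frac{36c_0^2d^2R}{b}\Big)W.$$
We choose
$$b=\Big\lceil\frac{3600\,c_0^2d^2}{\varepsilon^2}+\frac{72\,c_0^2d^2R}{\varepsilon}\Big\rceil.$$
Then $b\ge48c_0^2d$, and each of the two terms in parentheses is at most $\varepsilon/2$. The number of fences is at most $Rb=O(d^2R^2/\varepsilon^2)$. The tree has at most $n$ nodes, and each is processed in polynomial time. ∎

This completes the proofs of Theorems 1 and 2.

## Appendix A. Omitted proofs

### A.1 Proof of Lemma 7

We use the following theorem of Korhonen and Lokshtanov [17]. For string graphs, the bound is due to Lee [18].

> For every fixed graph $H$, there are a constant $c_H$ and a randomized polynomial-time algorithm with the following guarantee. Given a graph with $N$ vertices and $m\ge1$ edges that excludes $H$ as an induced minor, it finds at most $c_H\sqrt m$ vertices whose removal leaves components with at most $2N/3$ vertices.

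The output can be checked, so we repeat the algorithm until it succeeds.

Every graph with at most $h$ vertices is an induced minor of the 1-subdivision of $K_h$. We may therefore assume that $H$ is this subdivision, with $h\ge3$. A *model* of $H$ is a family of disjoint connected vertex sets, one for each vertex of $H$, such that two sets are adjacent exactly when the corresponding vertices are.

**Claim 12.** *Adding a leaf, or an adjacent twin of a vertex, cannot create a model of $H$ in a graph that has none.*

*Proof.* Suppose that the enlarged graph has a model. A new leaf cannot form a set by itself, since $H$ has minimum degree two. If the leaf is used, its set therefore contains its neighbor, and we can drop the leaf.

Now let $v'$ be a new twin of $v$. If the model does not use both, or uses them in the same set, then we can replace $v'$ by $v$. Otherwise, $v\in P$ and $v'\in Q$ for two adjacent sets $P$ and $Q$. By symmetry, $Q$ represents a subdivision vertex. Let $Z$ be the other set adjacent to $Q$.

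Since $H$ has no triangle, $v'$ has no neighbor in $Z$. So some component $Q'$ of $Q-v'$ is adjacent to $Z$. This component is adjacent to $v'$, and hence to $v$. Replacing $Q$ by $Q'$ gives a model that avoids $v'$. In every case the original graph has a model, a contradiction. ∎

*Rounding the costs.* Let $\kappa=n^2/\max_vc(v)$ and $c'(v)=\lceil\kappa c(v)\rceil$. The sum $\mathcal E(c)$ has at most $n^2$ terms, and $\kappa^2\mathcal E(c)\ge n^4$. Thus
$$E:=\mathcal E(c')\le\kappa^2\mathcal E(c)+n^2(2n^2+1)\le4\kappa^2\mathcal E(c).$$
Moreover, $\sum_vc'(v)\le E=n^{O(1)}$.

*One separator.* Put $\Lambda=100E$. We build a graph $G'$ by replacing each vertex $v$ with $c'(v)$ pairwise adjacent twins, which we call its *copies*. To each copy of $v$ we attach $\lceil\Lambda\mu(v)/c'(v)\rceil$ leaves. By Claim 12, $G'$ excludes $H$ as an induced minor. It has at most $102E$ edges and at most $1.02\Lambda$ vertices. The quoted theorem gives a separator $S'$ of $G'$ with $|S'|\le c_H\sqrt{102E}$.

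Call a copy *hit* if it or one of its leaves is in $S'$. Let $S$ consist of the vertices of $G$ for which at least a tenth of the copies are hit. Then
$$c(S)\le\frac{c'(S)}{\kappa}\le\frac{10|S'|}{\kappa}\le20\sqrt{102}\,c_H\sqrt{\mathcal E(c)}.$$

Let $Y$ be a component of $G-S$. The copies of its vertices that are not hit, together with their leaves, form a connected subgraph of $G'-S'$ with at least $0.9\Lambda\mu(Y)$ vertices. Hence
$$\mu(Y)\le\frac23\cdot\frac{1.02}{0.9}<\frac45.$$

*Improving the balance.* We repeat this construction in rounds. In each round we apply it to every component of measure more than $1/4$, using the normalized restriction of $\mu$. There are at most three such components per round, and seven rounds suffice because $(4/5)^7<1/4$. Passing to a subgraph does not increase $\mathcal E(c)$. So the lemma holds with any $c_0\ge\max\{1,\,420\sqrt{102}\,c_H\}$. ∎

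### A.2 Proof of Theorem 3

We first remove deep points by the local ratio method, as Bar-Yehuda, Hermelin and Rawitz [4] did for rectangles. Let $q=\lceil1/\varepsilon\rceil+1$. While some point lies in $q$ objects of positive residual weight, we subtract the smallest of these $q$ weights from all of them. This happens at most $n$ times.

Write $w=w_0+w_1$, where $w_1$ is the final residual weight. Every vertex cover contains at least $q-1$ objects of each of these $q$-cliques. Thus, for an optimal cover $C^*$,
$$w_0(V)\le\frac q{q-1}\,w_0(C^*)\le(1+\varepsilon)\,w_0(C^*).$$

We put all objects with $w_1=0$ into our cover. Let $G_1$ be the intersection graph of the other objects. No point lies in $q$ of them. Any $s$ pseudo-disks with this property have $O(qs)$ boundary crossings [21] and at most $qs$ nested pairs. So $G_1$ is an $O(1/\varepsilon)$-degenerate string graph.

Let $\tau$ denote the minimum $w_1$-weight of a vertex cover. By the theorem of Nemhauser and Trotter [20], we can compute disjoint sets $V_1,V_{1/2}\subseteq V(G_1)$ with the following properties:

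- $V_1$ together with any vertex cover of $G_1[V_{1/2}]$ is a vertex cover of $G_1$;
- $\tau(G_1)=w_1(V_1)+\tau(G_1[V_{1/2}])$;
- $\tau(G_1[V_{1/2}])\ge w_1(V_{1/2})/2$.

We apply Lemma 6 to $G_1[V_{1/2}]$ with the weights $w_1$ and parameter $\varepsilon/2$, and obtain a lost set $D$. We add to our cover the sets $V_1$ and $D$, and the complement in $V_{1/2}\setminus D$ of the independent set computed by Lemma 5. The resulting cover $C$ satisfies
$$w_1(C)\le\tau(G_1)+\tfrac\varepsilon2\,w_1(V_{1/2})\le(1+\varepsilon)\,w_1(C^*).$$
Since $w_0(C)\le w_0(V)$, it follows that $w(C)\le(1+\varepsilon)\,w(C^*)$. The running time is bounded as in the proof of Theorem 1, with $d=O(1/\varepsilon)$. ∎

## References

[1] A. Adamaszek, S. Har-Peled, A. Wiese. Approximation schemes for independent set and sparse subsets of polygons. *J. ACM* 66(4), 2019.

[2] B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41(1), 1994.

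[3] A. Banik, R. Raman, S. Ray. Geometric optimization parameterized by piercing complexity. arXiv:2609.30829, 2026.

[4] R. Bar-Yehuda, D. Hermelin, D. Rawitz. Minimum vertex cover in rectangle graphs. *Comput. Geom.* 44, 2011.

[5] É. Bonnet, Y. Chang. QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators. arXiv:2610.16025, 2026.

[6] T. M. Chan, S. Har-Peled. Approximation algorithms for maximum independent set of pseudo-disks. *Discrete Comput. Geom.* 48(2), 2012.

[7] M. DeVos, G. Ding, B. Oporowski, D. P. Sanders, B. Reed, P. Seymour, D. Vertigan. Excluding any graph as a minor allows a low tree-width 2-coloring. *J. Combin. Theory Ser. B* 91, 2004.

[8] H. N. Djidjev. Partitioning planar graphs with vertex costs: algorithms and applications. *Algorithmica* 28, 2000.

[9] Z. Dvořák. Sublinear separators, fragility and subexponential expansion. *European J. Combin.* 52, 2016.

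[10] Z. Dvořák. On weighted sublinear separators. *J. Graph Theory* 100, 2022.

[11] Z. Dvořák, D. Lokshtanov, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. Efficient approximation for subgraph-hitting problems in sparse graphs and geometric intersection graphs. arXiv preprint, 2023.

[12] T. Erlebach, K. Jansen, E. Seidel. Polynomial-time approximation schemes for geometric intersection graphs. *SIAM J. Comput.* 34(6), 2005.

[13] W. Gálvez, A. Khan, M. Mari, T. Mömke, M. Reddy, A. Wiese. A $(2+\varepsilon)$-approximation algorithm for maximum independent set of rectangles. arXiv:2106.00623, 2021.

[14] F. Grandoni, E. Husić, M. Mari, A. Tinguely. Approximating the maximum independent set of convex polygons with a bounded number of directions. arXiv:2402.07666, 2024.

[15] S. Har-Peled. Approximately: independence implies vertex cover. arXiv preprint, 2023.

[16] S. Har-Peled, K. Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. *SIAM J. Comput.* 46(6), 2017.

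[17] T. Korhonen, D. Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. *SODA*, 2024.

[18] J. R. Lee. Separators in region intersection graphs. *ITCS*, 2017.

[19] J. S. B. Mitchell. Approximating maximum independent set for rectangles in the plane. *FOCS*, 2021.

[20] G. L. Nemhauser, L. E. Trotter. Vertex packings: structural properties and algorithms. *Math. Program.* 8, 1975.

[21] M. Sharir. On $k$-sets in arrangements of curves and surfaces. *Discrete Comput. Geom.* 6, 1991.
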